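# Relative de Rham Geometric Langlands in Positive Characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be an affine homogeneous spherical variety, or a Whittaker induction of one, under an adjoint group $G$. Assume that $X$ is principal, a condition under which its dual group $G_X^\vee$ contains a principal $\mathrm{SL}_2$ of $G^\vee$. We prove a generic, characteristic $p$ form of the global de Rham conjecture of Ben-Zvi, Sakellaridis and Venkatesh for every such $X$. The Langlands transform of the period $\mathcal D$-module is the direct image from $G_X^\vee$ of a spinor bundle for the de Rham cohomology of the dual symplectic representation. No polarization is assumed and no classification is used. The theorem covers the Friedberg–Jacquet, Shalika, Rankin–Selberg, triple product, Gross–Prasad, Bessel and Ginzburg–Rallis periods.

## 1. Introduction

### 1.1. The Hitchin System and Geometric Langlands in Characteristic $p$

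Let $G$ be a semisimple adjoint group over an algebraically closed field $k$ of large characteristic $p$. Let $C$ be a smooth projective curve of genus $g\ge2$, with canonical bundle $K$ and a theta characteristic $\kappa$. For a stack $\mathcal Y$, write $\underline{\mathcal Y}$ for the stack whose Frobenius twist is $\mathcal Y$. Higgs bundles will live on $C$, and connections on $\underline C$.

Crystalline differential operators on $\underline{\mathrm{Bun}}_G$ give an Azumaya algebra $\mathcal D$ on the Hitchin stack $\mathcal M_G=T^*\mathrm{Bun}_G$. The $p$-curvature maps the stack $\mathrm{Loc}_{G^\vee}$ of flat $G^\vee$-bundles to the Hitchin base $\mathcal A_G$. Over a dense open subset of $\mathcal A_G$, Bezrukavnikov–Braverman [BB] and Chen–Zhu [CZ2] constructed a Langlands equivalence
$$\mathbb L\colon D^b(\mathcal D\text{-mod})\longrightarrow D^b\mathrm{QCoh}(\mathrm{Loc}_{G^\vee}).$$

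The global conjecture of Ben-Zvi, Sakellaridis and Venkatesh [BZSV] predicts that the Langlands correspondence takes the period sheaf of a spherical variety to the $L$-sheaf of its dual. Hameister, Luo and Morrissey [HLM] formulated the classical limit of this conjecture, and checked it up to translations in six families of examples. Here we treat the $\mathcal D$-module statement, for the functor $\mathbb L$.

### 1.2. The Period Module and $A$ Side

Let $(\mathsf e,\mathsf h,\mathsf f)$ be an even $\mathfrak{sl}_2$-triple in $\mathfrak g$, possibly zero. Let $U$ be the unipotent group given by the positive eigenspaces of $\mathsf h$, and let $H$ be a connected reductive subgroup centralizing the triple. Put $R=HU$. The element $\mathsf f$ defines a character $\psi\colon R\to\mathbb G_a$. We assume that $X=G/R$ is spherical. Its twisted cotangent bundle
$$M=G\times^R(\psi+\mathfrak r^\perp)$$
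is a smooth affine variety. For the zero triple, $X=G/H$ and $M=T^*X$.

Let $X^\circ\ni x_0$ be the open orbit of a Borel subgroup $B$. For a set $I$ of simple roots, let $P_I$ be the corresponding parabolic. Let $\bar H_I$ be the image of the stabilizer $(P_I)_{x_0}$ in the adjoint group of the Levi quotient.

**Definition 1.1.** The pair $(X,\psi)$ is *principal* if the simple roots can be partitioned into blocks $I$ of the following types.

- **(T)** $I=\{\alpha\}$, and $\bar H_I$ is a maximal torus of $\mathrm{PGL}_2$.
- **(W)** $I=\{\alpha\}$, $\bar H_I$ is a maximal unipotent subgroup, and $\psi$ is nontrivial on $(P_I)_{x_0}$.
- **(G)** $I=\{\alpha,\beta\}$ with $\alpha\perp\beta$, and $\bar H_I$ is a diagonally embedded $\mathrm{PGL}_2$.

This condition takes the place of [HLM, Assumption 1.6]. It puts the generic point of the relative Hitchin base in the locus of smooth Hitchin fibers.

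Let $\mathrm{Bun}_R$ be the stack of $R$-bundles twisted by $K$ through the cocharacter $\mathsf h/2$. It has a map $\pi$ to $\mathrm{Bun}_G$, and $\psi$ gives a function $w\colon\mathrm{Bun}_R\to H^1(C,K)=\mathbb A^1$.

**Definition 1.2.** The *period module* is $\mathscr P_X=\underline\pi_+(\mathcal O,d+d\underline w)$.

### 1.3. The Dual Hamiltonian and $B$ Side

For each block put $\gamma=\sum_{\alpha\in I}\alpha$ and $s_\gamma=\prod_{\alpha\in I}s_\alpha$. These are the spherical roots and the generators of the little Weyl group $W_X$. The $\gamma$ span a subspace $\mathfrak a^*\subset\mathfrak t^*$. On it, the coroots of a block have a common restriction $\gamma^\vee$.

Sum the Chevalley generators of $\mathfrak g^\vee$ over each block. The sums are Chevalley generators of a simply connected subgroup $G_X^\vee\subset G^\vee$, with simple roots $\gamma^\vee$ and simple coroots $\gamma$. This is the dual group of [SV, KS]. It contains a principal $\mathrm{SL}_2$ of $G^\vee$. We write $G_X$ for its Langlands dual, $\mathcal A\subset\mathcal A_G$ for its Hitchin base, and
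$$\iota\colon\mathrm{Loc}_X:=\mathrm{Loc}_{G_X^\vee}\longrightarrow\mathrm{Loc}_{G^\vee}.$$

A block of type (T) has two colors, whose valuations are weights of $G_X^\vee$. The dual representation is
$$S_X=\bigoplus_\theta V_\theta^{\oplus m_\theta},$$
where $\theta$ runs over the dominant $W_X$-translates of these valuations. Here $m_\theta=2$ if $2\theta$ is a root, and $m_\theta=1$ otherwise. Remark 3.9 compares this with the recipe of [BZSV].

We will see that $S_X$ is symplectic. Hence, where $H^0$ vanishes, the spaces
$$\mathbb H_\sigma=H^1_{\mathrm{dR}}\big(\underline C,\ \sigma\times^{G_X^\vee}S_X\big)$$
form an orthogonal bundle $\mathbb H$ on $\mathrm{Loc}_X$. Its rank is $2d$, where $d=(g-1)\dim S_X$.

**Definition 1.3.** A *spinor bundle* is a vector bundle $\mathbb S$ with an isomorphism $\mathrm{Cl}(\mathbb H)\simeq\mathcal End(\mathbb S)$ from the Clifford algebra of $\mathbb H$.

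### 1.4. Relative de Rham Geometric Langlands

In §2 we normalize $\mathbb L$ by the usual half-canonical twist and extend it to the smooth locus $\mathcal A_G^{\mathrm{sm}}$. In §3.5 we define, by transversality conditions, a dense open subset $\mathcal A^\natural\subset\mathcal A$ contained in $\mathcal A_G^{\mathrm{sm}}$.

**Theorem 1.4.** *Let $(X,\psi)$ be principal, let $p$ be large in terms of $(X,\psi)$, and let $C$ be any curve of genus $g\geq2$. The module $\mathscr P_X$ is supported over $\mathcal A$. Every point of $\mathcal A^\natural$ has a Zariski neighborhood in $\mathcal A_G^{\mathrm{sm}}$ over which*
$$\mathbb L(\mathscr P_X)\simeq\iota_*\mathbb S\,[-n],\qquad n=(g-1)(\dim G-\dim G_X),$$
*for a spinor bundle $\mathbb S$ whose determinant has finite order.*

The last condition determines $\mathbb S$ up to a line bundle of finite order. Both predictions of relative duality are contained in the theorem. The period detects the local systems that come from $G_X^\vee$, and on them it is a categorified square root of the central $L$-value of $S_X$.

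**Corollary 1.5.** *If $S_X=S^+\oplus(S^+)^*$ is a polarization, then $\mathbb S\simeq\bigwedge^\bullet H^1_{\mathrm{dR}}(\underline C,S^+_\sigma)$ up to a line bundle of finite order.*

The direct image of this exterior algebra is the $L$-sheaf of [BZSV], in the form computed in [HLM, §7.4].

The proof rests on a description of the regular quotient of $M$ in codimension one (Theorem 3.10). The $p$-support of $\mathscr P_X$ is then a bundle of abelian varieties over a finite cover of $\mathcal A^\natural$, whose points match the weight lines of a spinor module. The passage to $\mathcal D$-modules needs three more arguments. We must extend $\mathbb L$ across singular cameral curves, trivialize a half-canonical line bundle along the fibers, and kill a Brauer class.

We do not prove the conjecture in characteristic zero or over singular Hitchin fibers. We also do not show that the local isomorphisms of Theorem 1.4 glue over $\mathcal A^\natural$.

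### 1.5. Relation to Other Work

Hitchin [H] found the matching of components of a Lagrangian with summands of an exterior algebra, for $U(n,n)$. Chen, Hsiao and Yang [CHY] reproved it using Hecke modifications and treated the Shalika case. The use of the regular quotient, and the conjecture that its branching divisor is the Pfaffian of $S_X$, are from [HLM]. That paper also reports unpublished work of Ben-Zvi, Sakellaridis and Venkatesh proving this conjecture in the strongly tempered case. All of this concerns the Dolbeault setting.

For constructible sheaves, Feng and Wang [FW] proved the global conjecture for the Tate and Hecke periods. Liu and Wang [LW] constructed Clifford actions on geometric periods, as predicted in [BZSV, §18], and identified the module in the Rankin–Selberg case.

Section 3 uses Knop's methods for moment maps [K1, K2]. The weights of $S_X$ were known to be minuscule for strongly tempered affine homogeneous varieties [SW] and for excellent symmetric varieties [Le]. The localization of de Rham cohomology in §4 is in the spirit of [OV].

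### 1.6. Conventions

The data $(G,R,\psi)$ are given over $\overline{\mathbb Q}$. Sections 3.1–3.4 are written over $\mathbb C$. Their conclusions involve finitely many schemes of finite type and no curve, so they persist after reduction modulo almost all primes. This is the meaning of "$p$ large". We identify $\mathfrak g$ with $\mathfrak g^*$ by the Killing form. All functors are derived.

## 2. The Hitchin Fibration in Characteristic $p$

### 2.1. The Smooth Locus

We follow the notation of [N]. The space $\mathfrak c_G=\mathfrak t^*/W$ carries the regular centralizers $J_G$ and $J_{G^\vee}$. Their torsors on $C$ form Picard stacks $\mathcal P_G$ and $\mathcal P_{G^\vee}$ over $\mathcal A_G$. Let $\mathcal A_G^\diamond$ be the locus of smooth cameral curves $\widetilde C_{G,a}$.

Let $\mathcal A_G^{\mathrm{sm}}\supset\mathcal A_G^\diamond$ be the set of anisotropic points over which every Higgs bundle for $G$ or $G^\vee$ is everywhere regular and has only central automorphisms. It is open, because the Hitchin stacks are proper and Deligne–Mumford over the anisotropic locus.

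Over $\mathcal A_G^{\mathrm{sm}}$, the Kostant section identifies $\mathcal M_G$ with $\mathcal P_G$, which is an extension of $\pi_1(G)$ by an abelian scheme. The stack $\mathcal P_{G^\vee}$ is a $Z(G^\vee)$-gerbe over an abelian scheme.

### 2.2. Splittings and Direct Images

We recall a fact from [BB, §3]. Let $\mathcal B$ and $\mathcal N$ be smooth, let $\vartheta$ be the tautological form on $T^*\mathcal B$, and let $j\colon\mathcal N\to T^*\mathcal B$ be a map. Splittings of $j^*\mathcal D$ correspond to line bundles with flat connection on $\underline{\mathcal N}$ whose $p$-curvature is $j^*\vartheta$. This correspondence commutes with pullback. The ratio of two splittings is the Cartier descent of the ratio of the two connections.

**Lemma 2.1.** *Let $\pi\colon\mathcal Y\to\mathcal B$ be a representable map of smooth stacks and $w$ a function on $\mathcal Y$. Put*
$$j\colon\mathcal N=\{(y,\phi):\pi^*\phi=dw\}\longrightarrow T^*\mathcal B.$$
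*Restrict to an open part of $T^*\mathcal B$ over which $\mathcal N$ is smooth of dimension $\dim\mathcal B$. Then*
$$\underline\pi_+(\mathcal O,d+d\underline w)=j_*(\mathcal S\otimes\omega_{\mathcal Y}\otimes\omega_{\mathcal B}^{-1}),$$
*where $\mathcal S$ is the splitting given by $(\mathcal O_{\underline{\mathcal N}},d+d\underline w)$.*

*Proof.* We work on smooth charts of $\mathcal B$. On $\mathcal Y\times_{\mathcal B}T^*\mathcal B$, the transfer bimodule $\mathcal D_\to$ is a Morita equivalence between the two pulled back Azumaya algebras [BB, §3]. Its inverse is its dual over the center.

The relative dualizing sheaf of $\mathrm{Fr}\colon\underline{\mathcal Y}\to\mathcal Y$ is $\omega_{\underline{\mathcal Y}}\otimes\mathrm{Fr}^*\omega_{\mathcal Y}^{-1}$, and similarly for $\mathcal B$. Duality for Frobenius therefore gives
$$\mathcal D_\leftarrow=\mathcal D_\to^{-1}\otimes\omega_{\mathcal Y}\otimes\omega_{\mathcal B}^{-1}.$$

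The module $(\mathcal O,d+d\underline w)$ is a splitting along the graph of $dw$. By the dimension hypothesis, its pullback to $\mathcal Y\times_{\mathcal B}T^*\mathcal B$ has no higher Tor. It is thus a splitting on $\mathcal N$, which equals $\mathcal S$ by transitivity of transfer bimodules. ∎

### 2.3. The Langlands Functor

Over $\mathcal A_G^\diamond$, each $\nu\in X_*(T)$ defines an Abel–Jacobi map
$$\mathrm{AJ}_\nu\colon\widetilde C_{G,a}\to\mathcal P_{G,a},\qquad y\mapsto\mathrm{Nm}\big(\nu(\mathcal O(y))\big).$$
A point $Q\in\mathcal P_{G^\vee,a}$ induces a $T^\vee$-bundle on $\widetilde C_{G,a}$, and so a line bundle $\nu(Q)$.

**Theorem 2.2** (Chen–Zhu [CZ1], [CZ2, §§3–5]). *The following hold over $\mathcal A_G^\diamond$.*

1. *A Poincaré bundle $\mathcal L$ on $\mathcal P_G\times_{\mathcal A_G}\mathcal P_{G^\vee}$ makes these Picard stacks dual. It satisfies $\mathcal L(\mathrm{AJ}_\nu(y),Q)=\nu(Q)_y$.*
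2. *Twisting the Kostant section identifies $\mathrm{Loc}_{G^\vee}$ with the $\mathcal P_{G^\vee}$-torsor of $\mathrm{Fr}^*J_{G^\vee}$-bundles with connection and tautological $p$-curvature. So each $\sigma$ gives line bundles with connection $\nu(\sigma)$ on $\underline{\widetilde C}_{G,a}$.*
3. *There is a splitting $\mathcal E$ of $\mathcal D$ on $\mathcal P_G\times_{\mathcal A_G}\mathrm{Loc}_{G^\vee}$ with $\mathcal E_{Q\sigma}=\mathcal E_\sigma\otimes\mathcal L(\cdot,Q)$. As a line bundle with connection, $\mathcal E_\sigma$ is numerically trivial, and its pullback along every translate of $\mathrm{AJ}_\nu$ is $\nu(\sigma)$.*

If $X$ has a block of type (G), then $\mathcal A$ misses $\mathcal A_G^\diamond$. We therefore need an extension.

**Lemma 2.3.** *The objects $\mathrm{AJ}_\nu$, $\mathcal L$ and $\mathcal E$ extend to $\mathcal A_G^{\mathrm{sm}}$, uniquely up to isomorphism. Statements (1)–(3) remain true there.*

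*Proof.* Statement (2) holds wherever all Higgs bundles are regular [CZ1].

The total space of the universal cameral curve is smooth, so $\mathrm{AJ}_\nu$ extends by Weil's theorem on maps to abelian schemes. Line bundles and splittings of $\mathbb G_m$-gerbes extend on regular stacks.

On each connected component of our fiber products, the fibers over the base are smooth and irreducible. The base has trivial Picard group. So a line bundle that is trivial over $\mathcal A_G^\diamond$ is trivial. This proves uniqueness, the bilinearity of $\mathcal L$, and the formula for $\mathcal E_{Q\sigma}$. A homomorphism of abelian schemes that is generically an isomorphism is an isomorphism, so duality persists. Numerical triviality and the formula in (1) persist by continuity.

It remains to prove the last assertion of (3). Take a trait through the given point whose generic point lies over $\mathcal A_G^\diamond$, and make a base change so that the isomorphism exists on the generic fiber. The special cameral curve is reduced and connected. Both line bundles have degree zero on each of its components. For $\nu(\sigma)$ this follows from anisotropy, since the degree of the $T^\vee$-bundle on a component is fixed by the stabilizer of that component in $W$.

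Rescale the generic isomorphism so that it extends and is nonzero on the special fiber. By the degree condition it is an isomorphism there. It is horizontal by density. ∎

Let $\omega^{1/2}$ be the square root of $\omega_{\mathrm{Bun}_G}$ given by the Pfaffian of $R\Gamma(C,\mathfrak g_E\otimes\kappa)$ [BD, §4]. We define
$$\mathbb L(\mathscr F)=\mathrm{pr}_{\mathrm{Loc},*}\,\mathcal Hom_{\mathcal D}(\mathcal E,\mathscr F\otimes\omega^{1/2}).$$
Étale locally on the base this is the Fourier–Mukai functor of $\mathcal L^{-1}$, so it is an equivalence. The factor $\omega^{1/2}$ is the passage to critically twisted differential operators.

## 3. The Relative Hitchin Fibration

### 3.1. Invariant Theory

No minimal parabolic $P_\alpha$ preserves $X^\circ$. By the local structure theorem [BLV], we may choose the maximal torus $T\subset B$ to contain $T_0=B_{x_0}$.

For a block $I$ write $P_I=LU_I$ and $X_I=P_IX^\circ$. The group $U_I$ acts freely on $X_I$. So $(P_I)_{x_0}$ maps isomorphically onto a subgroup $H_L\subset L$, which is an extension of $\bar H_I$ by $Z(L)\cap T_0$.

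By Definition 1.1, each $\gamma$ is trivial on $T_0$. Moreover $T_0$ contains the image of $\alpha^\vee-\beta^\vee$ for each block of type (G). As $G$ is adjoint, $\bigcap\ker\gamma$ is connected, and a dimension count gives
$$T_0=\bigcap\ker\gamma.$$
For the same reason $Z(L)\cap T_0$ is connected. The torus $A=T/T_0$ is the maximal torus of $G_X$.

No coroot of $G$ vanishes at a point of the open dominant chamber of $\mathfrak a^*_{\mathbb R}$, or of any $W_X$-translate of it. So the non-regular points of $\mathfrak a^*$ form the walls of $W_X$. The coroots vanishing on the wall $\mathfrak z=\ker\gamma^\vee$ are those of $\pm I$.

Put $\mathfrak c=\mathfrak a^*/W_X$. The Kostant slice of $G_X^\vee$ is an affine subspace of that of $G^\vee$. Hence $\mathfrak c\to\mathfrak c_G$ is a closed embedding.

We write $f_\lambda$ for the $B$-eigenfunction on $X$ of weight $\lambda\in X^*(A)$, and $\nu_D\in X_*(A)$ for the valuation of a color $D$. Every color meets some $X_I$.

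**Lemma 3.1.** *Let $V_I=\{\phi\in\mathfrak l^*:\phi|_{\mathfrak h_L}=\psi\}$. The action of $\bar H_I$ on $V_I$ and the invariant map $V_I\to\mathfrak a^*/s_\gamma$ are as follows.*

- **(W)** *$V_I=\mathbb G_a\times\mathfrak a^*/s_\gamma$, with the translation action.*
- **(G)** *$V_I=\mathfrak{sl}_2\times\mathfrak z$, with the adjoint action and the map $(\det,\mathrm{id})$.*
- **(T)** *$V_I=\mathbb A^2\times\mathfrak z$, with weights $\pm1$ on coordinates $u,v$. The map is the identity on $\mathfrak z$ and satisfies $uv=\nu_+\nu_-$.*

*In types (W) and (G), one color meets $X_I$, and its valuation is $\gamma^\vee$. In type (T), two colors $D_\pm$ meet $X_I$, and they are disjoint there. Their valuations $\nu_\pm$ satisfy $\nu_++\nu_-=\gamma^\vee$ and $\langle\nu_\pm,\gamma\rangle=1$.*

*Proof.* Case (W) is the Kostant slice of $\mathfrak{sl}_2$, and case (G) is immediate. The colors meeting $X_I$ are pulled back from $L_{\mathrm{ad}}/\bar H_I$. Their valuations in these two cases are standard [Lu].

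In case (T), $H_L$ lies in a maximal torus $T'$ of $L$. Write $\phi=ue+vf+\eta$, where $e,f$ are root vectors for $T'$ and $\eta\in\mathfrak t'^*$ kills $\mathfrak h_L$. The element $\eta$ is determined by its central part $z\in\mathfrak z$. Its pairing with the coroot of $T'$ is therefore a linear form $l(z)$. The remaining invariant is $(\gamma^\vee)^2=l^2+4uv$.

View $f_\lambda$ as an $H_L$-invariant rational section of a line bundle on the flag variety $\mathbb P^1$ of $L$. Its orders at the two $T'$-fixed points are $\langle\nu_\pm,\lambda\rangle$. Their sum is the degree $\langle\gamma^\vee,\lambda\rangle$. Their difference is the weight of the section under the coroot of $T'$, which is $\pm l(\lambda)$. So $\nu_\pm=(\gamma^\vee\pm l)/2$. ∎

Put $\ell(\nu)=\langle\nu,2\rho\rangle$. Note that $2\rho$ lies in $\mathfrak a^*$ and $\ell(\gamma^\vee)=2$. So $2\rho$ is also the sum of the positive roots of $G_X$.

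**Lemma 3.2.** *The function $f_{2\rho}$ is regular, with zero set $X\setminus X^\circ$. Hence $\ell(\nu_D)\ge1$ for every color, and $\ell(\nu_\pm)=1$.*

*Proof.* Each eigenspace of $\mathsf h$ is a self-dual $H$-module, and so is $\mathfrak r$. Thus $X$ has an invariant volume form. Contract it with a basis of $[\mathfrak b,\mathfrak b]\oplus\mathfrak t_1$, where $\mathfrak t=\mathfrak t_0\oplus\mathfrak t_1$. The result is a regular function of weight $2\rho$ that vanishes exactly off the open orbit. Finally, $\ell(\nu_+)+\ell(\nu_-)=2$. ∎

Let $\mu\colon M\to\mathfrak g^*$ be the moment map. Since $\psi$ is trivial on reductive groups,
$$\mu(m)\text{ vanishes on the Lie algebra of any reductive subgroup fixing }m.\tag{3.1}$$

For $\xi\in\mathfrak a^*$, there is a unique point $s(\xi)\in M$ over $x_0$ whose moment restricts to $\xi$ on $\mathfrak b$. This is because $\mathfrak b+\mathfrak g_{x_0}=\mathfrak g$ and $\mathfrak b\cap\mathfrak g_{x_0}=\mathfrak t_0$.

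**Lemma 3.3.** *The moment map induces an isomorphism $M/\!\!/G\simeq\mathfrak c$.*

*Proof.* For regular $\xi$, the centralizer of $\mu(s(\xi))$ lies in $B$. So the stabilizer of $s(\xi)$ is $T_0$. It follows that $G\cdot s(\mathfrak a^*)$ has dimension
$$\dim G-\dim T_0+\dim A=\dim M,$$
and $s^*$ is injective on invariant functions.

The points of $M$ over $x_0$ whose moment kills $\mathfrak u_I$ form a copy of $V_I$. By Lemma 3.1, $s(\xi)$ and $s(s_\gamma\xi)$ are conjugate for general $\xi$. So $s^*$ takes invariants into $\mathbb C[\mathfrak c]$. It is onto because $\mathbb C[\mathfrak c_G]\to\mathbb C[\mathfrak c]$ is onto. ∎

We write $\chi\colon M\to\mathfrak c$ for the quotient map.

### 3.2. Away from the Walls

Let $Y=\mu^{-1}(\mathfrak a^*_{\mathrm{reg}})$. This is a smooth affine symplectic variety, and $M\times_{\mathfrak c}\mathfrak a^*_{\mathrm{reg}}=G\times^TY$. By Lemma 3.3, $Y/\!\!/T=\mathfrak a^*_{\mathrm{reg}}$, so $Y$ is connected.

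By the uniqueness of $s(\xi)$, the part $Y^\circ$ of $Y$ lying over $X^\circ$ meets each fiber $Y_\xi$ in one $T$-orbit, with stabilizer $T_0$. Hence $A$ acts faithfully on $Y$, and $\dim Y=2\dim A$.

**Lemma 3.4.** *There is a finite $W_X$-stable set $\Theta=-\Theta$ of primitive elements of $X_*(A)$, none proportional to a root of $G_X^\vee$, with the following properties.*

1. *Off the hyperplanes $\theta^\perp$, the map $Y\to\mathfrak a^*_{\mathrm{reg}}$ is an $A$-torsor.*
2. *Étale locally near a general point of $\theta^\perp$, it is induced along $\theta\colon\mathbb G_m\to A$ from the family $\{uv=\theta\}$, with weights $\pm1$ on $u,v$.*

*Proof.* Let $A_y$ be the stabilizer of a point on a closed orbit, and let $j=\dim A_y$. The orbit is isotropic. So the slice is the sum of a trivial module and a symplectic module of dimension $2j$, on which $A_y$ acts faithfully. Thus $A_y$ is a maximal torus of $\mathrm{Sp}_{2j}$.

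By Luna's slice theorem, the quotient map is locally given by $u_1v_1,\dots,u_jv_j$ and some coordinates of weight zero. The branch $u_iv_i=0$ of critical values is the image of the fixed locus of the $i$-th coordinate cocharacter $\theta_i$. By (3.1) this branch is $\theta_i^\perp$. Let $\Theta$ be the set of all the $\pm\theta_i$. ∎

For general $\xi\in\theta^\perp$, the fiber $Y_\xi$ contains two free orbits. Let $O_\theta$ be the one on which $\lim_{t\to0}\theta(t)^{-1}y$ exists. The other is $O_{-\theta}$. This labeling is $W_X$-equivariant.

**Lemma 3.5.** *The function $\ell$ does not vanish on $\Theta$. If $\theta\in\Theta$ and $\ell(\theta)>0>\ell(s_\gamma\theta)$, then $\gamma$ has type (T) and $\theta$ is one of its valuations $\nu_\pm$.*

*Proof.* Choose the sign of $\theta$ so that $O_\theta\subset Y^\circ$. Near $Y_\xi$, the complement of $Y^\circ$ is the smooth divisor $E$ swept out by the closures of the orbits $O_{-\theta}$. Each color $D$ pulls back there to $n_DE$, with $n_D\ge0$.

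For $y\in O_\theta$, the curve $\theta(t)^{-1}y$ meets $E$ transversally at $t=0$. The function $f_\lambda$ has order $\langle\theta,\lambda\rangle$ along it. Therefore
$$\theta=\sum_Dn_D\nu_D,$$
and $\ell(\theta)>0$ by Lemma 3.2. In other words, $O_\theta$ lies over $X^\circ$ exactly when $\ell(\theta)>0$.

Suppose also that $\ell(s_\gamma\theta)<0$. A lift of $s_\gamma$ to $P_I$ carries $O_{-\theta}$ into $Y^\circ$, so $O_{-\theta}$ lies over $X_I$. The colors are disjoint in $X_I$. Hence only one $n_D$ is nonzero, and this color meets $X_I$. As $\theta$ is primitive and not proportional to $\gamma^\vee$, it equals $\nu_+$ or $\nu_-$. ∎

**Proposition 3.6.** *Every $\theta\in\Theta$ is minuscule and is $W_X$-conjugate to the valuation of a color of type (T). The integer $\ell(\theta)$ is odd.*

*Proof.* The orbit of $\theta$ sums to zero, so $\ell$ changes sign on it. By Lemma 3.5 the orbit contains some $\nu_\pm$. The parity of $\ell$ is constant on orbits, so $\ell(\theta)$ is odd.

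To a Weyl chamber $c$ of $G_X$ attach the number $\ell_c=\langle\theta,2\rho_c\rangle$. Crossing the wall of a simple root $\delta$ of $c$ lowers it by $2\langle\theta,\delta\rangle$. By Lemmas 3.5 and 3.2, it can change sign only by a step between $1$ and $-1$.

Suppose that $\langle\theta,\delta\rangle\ge2$ for some root $\delta$. Then the two chambers adjacent to a panel in the wall of $\delta$ have the same sign. Call it the sign of the panel. Opposite panels have opposite signs, which is already absurd in rank one. In higher rank, some two adjacent panels in this wall have opposite signs. Consider the $2N$ chambers around their common face, where $N\in\{2,3,4,6\}$.

Among these chambers, take one, $c$, for which $\theta$ is dominant on the rank two subsystem. Two galleries lead from $c$ to the opposite chamber of the cycle. One crosses the positive roots in the order $\delta_1,\dots,\delta_N$, and the other in the reverse order. Put $p_i=\langle\theta,\delta_i\rangle\geq0$, and let $\delta=\delta_{i_0}$. We may assume that the first gallery meets the positive panel.

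The sign then changes at some $\delta_u$ on the first gallery and at some $\delta_v$ on the second, with $u,v>i_0$ and $p_u=p_v=1$. Moreover
$$\ell_c=1+2\sum_{i<u}p_i=1+2\sum_{i>v}p_i.$$
So the sequence $(p_i)$ contains an entry $\ge2$, later the entry $p_v=1$, and after that entries with sum $\ge2$.

In particular $\delta_v$ is not simple, and $p_v=1$ forces $\{p_1,p_N\}=\{0,1\}$. Up to reversal, the possible sequences are
$$(1,1,0),\quad(1,1,1,0),\quad(1,2,1,0),\quad(1,1,2,1,1,0),\quad(1,3,2,3,1,0).$$
None has the required shape in either direction. ∎

### 3.3. Along the Walls

Fix a block $I$. Let $\mathfrak c_L\subset\mathfrak a^*/s_\gamma$ be the complement of the other walls; it is étale over $\mathfrak c$. Let $M_L$ be the set of $m\in M$ whose moment lies in $\mathfrak l^*$ and has invariants in $\mathfrak c_L$. Then $M\times_{\mathfrak c}\mathfrak c_L=G\times^LM_L$ and $M_L/\!\!/L=\mathfrak c_L$. The open part of $M_L$ lying over $X_I$ is the restriction of $L\times^{H_L}V_I$ to $\mathfrak c_L$.

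**Lemma 3.7.** *The fiber of $M_L$ over a general point of the wall $\mathfrak z$ lies entirely over $X_I$.*

*Proof.* The $P_I$-translates of $f_{2\rho}$ span an irreducible $L$-module. They define a covariant
$$v\colon X\to\bigotimes_{\alpha\in I}\mathfrak{sl}_2$$
with zero set $X\setminus X_I$. The line through $v(x_0)$ is stable under $\bar H_I$.

In type (G) this line is spanned by an isomorphism between the two copies of $\mathfrak{sl}_2$. In type (W) it is $\mathrm{Lie}\,\bar H_I$. In type (T) it is also $\mathrm{Lie}\,\bar H_I$: for a nilpotent line, $f_{2\rho}$ would vanish on only one of $D_\pm$.

Put $F=\det v$ in types (T) and (G), and $F=\langle\mu,v\rangle$ in type (W). Then $F$ is an $L$-semi-invariant on $M_L$ with weight in $\mathfrak z$. It is nonzero exactly over $X_I$.

Take $\xi\in\mathfrak z$ lying in no proper rational subspace. Let $m$ lie on the closed orbit over $\xi$. Its stabilizer $L_m$ is reductive, and $\mu(m)$ has semisimple part $\xi$. A nilpotent element is orthogonal to its centralizer, so (3.1) shows that $\xi$ kills $\mathfrak l_m$. By the choice of $\xi$, all of $\mathfrak z$ kills $\mathfrak l_m$.

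Hence, for some $r>0$, there is a semi-invariant $F'$ on $M_L$ with $F'(m)\neq0$ and with weight opposite to that of $F^r$. It has no zero on the fiber, since its zero set is closed, $L$-stable and misses the closed orbit. The invariant function $F^rF'$ is constant on the fiber and nonzero over $X_I$. So $F$ has no zero on the fiber.

Finally, the image of $\{F=0\}$ in $\mathfrak c_L$ is closed. So the conclusion holds for general $\xi$. ∎

**Proposition 3.8.** *The weights of $S_X$ are the elements of $\Theta$, each once, and the $W_X$-translates of $\gamma^\vee/2$ for the blocks of type (T) with $\nu_+=\nu_-$, each twice. The representation $S_X$ is symplectic, and $\ell$ is odd on its weights.*

*Proof.* Suppose that $\nu_\pm$ is proportional to a positive root $\delta^\vee$ of $G_X^\vee$. A root is at most twice a primitive weight, and $\ell(\nu_\pm)=1$. So $\delta^\vee=2\nu_\pm$ is simple. Since $\langle\nu_\pm,\gamma\rangle=1$, it equals $\gamma^\vee$, and $\nu_+=\nu_-$. The weight $\gamma^\vee/2$ is then minuscule, because Cartan integers have absolute value at most $3$.

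Otherwise the hyperplanes $\nu_\pm^\perp$ meet $\mathfrak a^*_{\mathrm{reg}}$. They consist of critical values by Lemma 3.1, so $\nu_\pm\in\Theta$. Proposition 3.6 now gives the list of weights and their parity.

The list is symmetric, so $S_X$ is self-dual. The central element $(2\rho)(-1)$ acts by $-1$. Hence every self-dual irreducible summand is symplectic (compare [BZSV, Lemma 4.3.17]). ∎

We choose the symplectic form so that the two copies of each doubled summand are isotropic and dual to each other.

**Remark 3.9.** In [BZSV, §§4.3–4.4], multiplicities are defined on a torus bundle over $X$ on which the colors become independent. There a valuation $\theta$ acquires a second coordinate. It is the weight by which $\theta$ acts on the fiber of the torus bundle at the limit point used in Lemma 3.5. This weight is constant on $W_X$-orbits in $\Theta$, so each such orbit is counted once. When $\nu_+=\nu_-$, the two second coordinates are distinct, and the orbit is counted twice. These are the multiplicities of §1.3.

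### 3.4. The Regular Quotient

Let $\mathfrak D\subset\mathfrak c$ be the reduced divisor that is the image of the hyperplanes $\theta^\perp$, for $\theta$ a weight of $S_X$. It is the Pfaffian divisor of [HLM]. Let $\mathfrak H$ be its union with the discriminant.

Over a general point of $\mathfrak D$ we define two *labels*. Off the walls, they are the two weights $\pm\theta$ vanishing at a preimage in $\mathfrak a^*$. On a wall, they are the two copies of the doubled summand of $S_X$. The labels form an étale double cover $\widetilde{\mathfrak D}$.

For a torus $T'$ with a $W_X$-action, let $J(T')$ be the fiberwise identity component of $(\mathrm{Res}_{\mathfrak a^*/\mathfrak c}T')^{W_X}$. The regular centralizer of an adjoint group has connected fibers. So $J_X:=J(A)$ is the regular centralizer of $G_X$ [N, §2.4]. Put $J_0=J(T_0)$.

**Theorem 3.10.** *There is a conical open set $\mathfrak c^\flat\subset\mathfrak c$, with complement of codimension at least two, on which $\mathfrak H$ is smooth and the following hold. Let $M^\flat$ be the smooth locus of $\chi$ over $\mathfrak c^\flat$.*

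1. *Every lift to $M$ of an arc in $\mathfrak c^\flat$ transverse to $\mathfrak H$ lies in $M^\flat$.*
2. *There is an exact sequence $1\to J_0\to J_G\to J_X\to1$ over $\mathfrak c^\flat$, and $J_G=J(T)$ there.*
3. *We have $[M^\flat/G]=[\Sigma/J_G]$, where $\Sigma$ is a $J_X$-torsor over an algebraic space $\mathfrak q$.*
4. *The map $\mathfrak q\to\mathfrak c^\flat$ is étale. It is an isomorphism off $\mathfrak D$, and over $\mathfrak D$ it is the cover $\widetilde{\mathfrak D}$.*

*Proof.* Remove the pairwise intersections of all the hyperplanes, and the points of the walls where Lemma 3.7 fails. Over what remains, $M$ is described by Lemmas 3.1 and 3.4.

In these models, a local equation of $\mathfrak H$ vanishes to order two at each critical point of $\chi$. This gives (1). The models also show that points of $M^\flat$ have regular moment. Their stabilizers are connected of dimension $\dim T_0$. Indeed, the stabilizer is $T_0$, except on a wall of type (G), where it is $\mathbb G_a\times(Z(L)\cap T_0)$.

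Restriction from $\mathfrak t^*$ to $\mathfrak a^*$ gives a map $J_G\to J(T)$, which is an isomorphism off the walls. Near the wall of $\gamma$, both Lie algebras are generated by the center of $\mathfrak l$ and the sections $\xi\mapsto\gamma^\vee(\xi)\,\alpha^\vee$ for $\alpha\in I$. Both groups have connected fibers, so the map is an isomorphism.

The map $J(T)\to J(A)$ is surjective on Lie algebras, so it is smooth and surjective. Let $\Sigma\subset M^\flat$ be the preimage of the Kostant slice. Then $[M^\flat/G]=[\Sigma/J_G]$. The kernel of $J_G\to J_X$ is smooth and acts trivially on a dense open subset of $\Sigma$, so it acts trivially. The stabilizers are connected of the same dimension, so they equal its fibers. Hence the kernel is $J_0$ and $J_X$ acts freely. This proves (2) and (3).

The models give (4), except that over a wall with $\nu_+=\nu_-$ we must show that the double cover splits. There $H_L$ contains a maximal torus of $[L,L]$. The two orbits in $M^\flat$ are contracted to the closed orbit by opposite cocharacters of this torus.

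A power of $\mathcal O(D_+)$ is $G$-linearized, so it comes from a character of $R$. This character is nontrivial on the torus, as one sees by restricting to the orbit $\mathrm{SL}_2/\mathbb G_m$. The sign of its pairing with the contracting cocharacter distinguishes the two orbits intrinsically. So the cover splits, and we match its sheets with the two labels in either order. ∎

### 3.5. Moduli Spaces and Symmetries

We return to characteristic $p$. Let $\mathcal A^\natural\subset\mathcal A$ be the open set of sections that lie in $\mathfrak c^\flat$ and are transverse to $\mathfrak H$. It is nonempty by the usual dimension count. Indeed, for $e\geq2$ the bundle $K^e$ is globally generated, and it separates tangent vectors at all but finitely many points.

For $a\in\mathcal A^\natural$, the $W_X$-cameral cover $\widetilde C$ is smooth. Each component meets each wall because $\deg K>0$. So each component is stable under all reflections, and $\widetilde C$ is connected. It is a component of $\widetilde C_{G,a}$.

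We have $\mathcal A^\natural\subset\mathcal A_G^{\mathrm{sm}}$. Anisotropy holds because $X_*(T)^{W_X}=0$. Near a branch point, a Higgs field for $G$ or $G^\vee$ reduces to the Levi subgroup of a block. Each $\mathfrak{sl}_2$-component has a determinant with a simple zero, so the field is regular. An automorphism is a constant element of the maximal torus. It is killed by every simple root, because $\widetilde C$ meets every wall.

Let $\mathcal P(T')$ be the moduli space of $a^*J(T')$-torsors. Write $\mathcal P_0$, $\mathcal P_G$ and $\mathcal P_X$ for the cases $T'=T_0,T,A$. The norm from $\widetilde C$ defines maps $\mathrm{AJ}_\nu\colon\widetilde C\to\mathcal P(T')$. For $T'=T$ they agree with the maps of Lemma 2.3 at unramified points, hence everywhere on $\widetilde C$.

**Lemma 3.11.** *Let $T'$ be $T_0$, $T$ or $A$.*

1. *The norm identifies $\mathcal P(T')(k)$ with the coinvariants $(\mathrm{Pic}\,\widetilde C\otimes X_*(T'))_{W_X}$.*
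2. *The map $\mathrm{Jac}\,\widetilde C\otimes X_*(T')\to\mathcal P(T')^\circ$ is smooth and surjective, with connected kernel.*
3. *A numerically trivial line bundle on a $\mathcal P(T')$-torsor is trivial if its pullbacks along all translates of all $\mathrm{AJ}_\nu$ are trivial.*

*Proof.* By Tsen's theorem and Hilbert 90, the group $k(\widetilde C)^\times$ is cohomologically trivial. So is its tensor product with $X_*(T')$ [Se, Ch. IX], and the same holds for the completions at points of $C$. Thus torsors are generically trivial, and over each of these fields the norm identifies coinvariants with invariants. The norm is also surjective on integral points, since it is a smooth surjection onto $J(T')$. The adelic description of torsors gives (1).

The map in (2) is surjective on Lie algebras. By (1), an element of its kernel has the form $\sum_\gamma(1-s_\gamma)E_\gamma$, with $\sum(1-s_\gamma)\deg E_\gamma=0$. The subgroups $(1-s_\gamma)X_*(T')$ are independent, so $s_\gamma$ fixes $\deg E_\gamma$.

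Choose a fixed point $y_\gamma$ of $s_\gamma$, and subtract $\mathcal O(y_\gamma)\otimes\deg E_\gamma$ from $E_\gamma$. This does not change the sum. So the kernel is $\sum(1-s_\gamma)(\mathrm{Jac}\,\widetilde C\otimes X_*(T'))$, which is connected.

By (2), pullback along the norm is injective on $\mathrm{Pic}^0$. This gives (3). ∎

We obtain an exact sequence $0\to\mathcal P_0\to\mathcal P_G\to\mathcal P_X\to0$ over $\mathcal A^\natural$. The map $\mathrm{Jac}\,\widetilde C\otimes X_*(T)\to\mathcal P_X^\circ$ has connected kernel and factors through $\mathcal P_G^\circ$. Hence
$$0\to\mathcal P_0^\circ\to\mathcal P_G^\circ\to\mathcal P_X^\circ\to0\tag{3.2}$$
is an exact sequence of abelian schemes. The first has relative dimension $n$.

Let $\mathcal Z\to\mathcal A^\natural$ be the space of lifts of $a$ to $\mathfrak q$. A point of $\mathcal Z$ is a choice of label at each point of $a^{-1}(\mathfrak D)$, so this is a finite étale cover. Pulling back $\Sigma$ gives a map $z\mapsto P_z$ from $\mathcal Z$ to $\mathcal P_X$.

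Let $\mathcal M$ be the stack of $K$-twisted sections of $[M/G]$. By Theorem 3.10, over $\mathcal A^\natural$ we have
$$\mathcal M=\mathcal Z\times_{\mathcal P_X}\mathcal P_G.\tag{3.3}$$
This is smooth of dimension $\dim\mathcal A+n=\dim\mathrm{Bun}_G$.

Let $\tau$ be a label at $x\in a^{-1}(\mathfrak D)$, and let $\bar\tau$ be the other one. Choose $y\in\widetilde C$ over $x$, and let $\theta$ be the weight vanishing at $y$ that belongs to $\tau$. Put
$$[\tau]=\mathrm{AJ}_\theta(y)\in\mathcal P_{X,a}.$$
On a wall $\theta$ is defined only up to sign. Both signs give the same class there, because the reflection fixes $y$.

**Lemma 3.12.** *If $z'$ is obtained from $z$ by replacing $\bar\tau$ with $\tau$, then $P_{z'}=P_z-[\tau]$.*

*Proof.* The two torsors agree away from $x$. On the formal disc at $x$, lift $z$ and $z'$ to $\Sigma$. The lifts differ by a point $j$ of $J_X$ over the punctured disc.

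Off the walls, we may take the lifts $(u,v)=(1,t)$ and $(t,1)$ in Lemma 3.4, with $t$ a uniformizer. Then $j=\theta(t)$, as required.

On a wall, the Weyl element normalizing $H_L$ gives an automorphism of the local model. It commutes with $J_X$ and exchanges the sheets. So $j^2$ extends over the disc as a section of $J_X$, while $j$ does not. Therefore $j$ is a regular $A$-valued function on the cameral disc, with value in the non-identity component of $A^{s_\gamma}=\{\gamma=\pm1\}$. For a uniformizer $t$ with $s_\gamma t=-t$, the same is true of $\mathrm{Nm}\,\theta(t)=\theta(-1)$. The two elements thus define the same modification. ∎

## 4. The de Rham Dirac Bundle

Over $\mathcal A^\natural$, Theorem 2.2 applies to $G_X$. Let $\mathcal L_X$ be its Poincaré bundle. We say that a line bundle on $\mathrm{Loc}_{X,a}$ has *type* $P\in\mathcal P_{X,a}$ if its pullback along an orbit map $Q\mapsto Q\sigma$ is $\mathcal L_X(P,\cdot)$. Line bundles of the same type are isomorphic.

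**Proposition 4.1.** *Étale locally on $\mathcal A^\natural$, the bundle $\mathbb H$ is an orthogonal sum of hyperbolic planes*
$$\mathbb H=\bigoplus_{x\in a^{-1}(\mathfrak D)}(\lambda_\tau\oplus\lambda_{\bar\tau}),$$
*where $\tau,\bar\tau$ are the labels at $x$. The isotropic line bundle $\lambda_\tau$ is canonically attached to $\tau$ and has type $[\tau]$.*

In particular $a^{-1}(\mathfrak D)$ has $d$ points, and $\mathcal Z$ has degree $2^d$.

*Proof.* The Frobenius direct image of the de Rham complex is $\mathcal O_C$-linear. In a local coordinate, its differential $\nabla$ satisfies $\nabla^p=\Psi$, the $p$-curvature. By Theorem 2.2(2), $\Psi$ is locally conjugate to $\mathrm{Fr}^*\phi$, where $\phi$ is the Kostant section. So $\nabla$ is injective, and its cokernel is supported on $a^{-1}(\mathfrak D)$.

On the formal disc at such a point, the flat bundle is the sum of a part where $\Psi$ is invertible and two isotropic parts $S_\tau$, $S_{\bar\tau}$. Off the walls these are the weight lines of $\pm\theta$. On a wall they have rank two, with weights $\pm\gamma^\vee/2$, and there is one in each copy of the doubled summand.

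In both cases $\det\phi$ has a simple zero on $S_\tau$. So the $\mathcal O_C$-linear determinant of $\Psi$ on $\mathrm{Fr}_*S_\tau$ vanishes to order $p$, and that of $\nabla$ vanishes to order one. The cokernel is therefore a line, which we call $\lambda_\tau$. The construction works in families.

The cup product comes from an $\mathcal O_C$-bilinear pairing of complexes. Thus lines at different points are orthogonal. Each $\lambda_\tau$ is isotropic because $S_\tau$ is.

Replacing $\sigma$ by $Q\sigma$ twists the whole complex by the torsor $Q$. Off the walls, the regular centralizer acts on $\lambda_\tau$ through $\theta$ at $y$. On a wall it acts on $S_\tau$ by operators $b_0+b_1\Psi$ with $b_i\in\mathcal O_C$. Since $\Psi$ kills the cokernel, it acts on $\lambda_\tau$ by $b_0(x)$, which is again the character $\theta$ at $y$. Hence $\lambda_\tau(Q\sigma)=\lambda_\tau(\sigma)\otimes\theta(Q)_y$. Now apply Theorem 2.2(1). ∎

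**Lemma 4.2.** *Let $b\in H^2(\mathcal A^\natural,\mathbb G_m)$ have order a power of $2$. If its pullback to $\mathrm{Loc}_X$ is the class of $\mathrm{Cl}(\mathbb H)$, then $b=0$.*

*Proof.* Let $\mathrm{Op}$ be the affine space of $G_X^\vee$-opers with theta characteristic $\kappa$. For an oper, the flat bundle attached to $S_X$ is filtered with graded pieces $S_j\otimes\kappa^j$. Here $S_j\subset S_X$ is the part where $\ell=j$, so $j$ is odd.

The leading term of a horizontal section is a section of some $S_j\otimes\kappa^j$ killed by the principal lowering operator. For $j<0$ there are no nonzero sections, and for $j>0$ the operator is injective. So $H^0_{\mathrm{dR}}=0$, and by duality $H^2_{\mathrm{dR}}=0$.

Thus $\mathrm{Cl}(\mathbb H)$ is an Azumaya algebra on all of $\mathrm{Op}$. Its class is trivial, since the Brauer group of affine space has no torsion prime to $p$. The map $\mathrm{Op}\to\mathcal A$ is finite and flat of degree $p^{\dim\mathcal A}$ [BT, Appendix]. By the norm, $b$ is killed by a power of $p$, so $b=0$. ∎

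## 5. Duality: The $A$-Side Data and the Langlands Transform

The stack $\mathcal N$ of Lemma 2.1, for the map $\mathrm{Bun}_R\to\mathrm{Bun}_G$, is $\mathcal M$. So $\mathscr P_X$ is supported over $\mathcal A$ by Lemma 3.3. From now on we remove $\mathcal A\setminus\mathcal A^\natural$ from $\mathcal A_G^{\mathrm{sm}}$.

By (3.3), Lemma 2.1 applies. It shows that $\mathbb L(\mathscr P_X)$ is the direct image of the line bundle
$$\mathcal K=\mathcal Hom_{\mathcal D}(\mathcal E,\mathcal S)\otimes\Lambda,\qquad\Lambda=\omega_{\mathrm{Bun}_R}\otimes\omega^{-1/2},$$
on $\mathcal M\times_{\mathcal A_G}\mathrm{Loc}_{G^\vee}$. The bundle $\Lambda$ is a square root of the canonical bundle of $\mathcal M$. A priori it could move the support of the transform by a point of order two. We first rule this out.

**Proposition 5.1.** *The line bundle $\Lambda$ is trivial on each fiber $\mathcal M_a$.*

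*Proof.* Fix $m=(E,\phi)\in\mathcal M_a$, and put $V=\mathfrak g_E$ and $\mathcal R=\mathfrak r_E$. For a $J_0$-equivariant bundle $F$ on $C$, let $\delta(F)$ be the line bundle $P\mapsto\det R\Gamma(C,P\times^{J_0}F)$ on $\mathcal P_{0,a}$. On the orbit of $m$, Serre duality gives
$$\Lambda^2=\delta(\mathcal R)\otimes\delta(V/\mathcal R)^{-1}=\delta(\mathcal R)\otimes\delta\big((V/\mathcal R)^*\otimes K\big)^{-1}.$$

The map $\mathrm{ad}\,\phi\colon\mathcal R\to(V/\mathcal R)^*\otimes K$ is the pullback of the tangent complex of $[M^\flat/G]$. Its kernel and cokernel come from $\mathrm{Lie}\,J_0$ and $T\mathfrak c$, and $J_0$ acts trivially on both. This gives a nowhere vanishing section $t$ of $\Lambda^2$. By Lemma 3.11(3), it suffices to trivialize $\mathrm{AJ}_\nu^*\Lambda$ for each $\nu\in X_*(T_0)$.

Over the unramified locus of $\widetilde C$, the cocharacter $\nu$ grades each $F$ as $\bigoplus F_j$. Twisting by $\mathrm{AJ}_\nu(y)$ replaces $F_j$ by $F_j(jy)$ near $y$. Hence on this locus
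$$\mathrm{AJ}_\nu^*\delta(F)=\bigotimes_j(\det F_j)^{j}\otimes K^{-\mathrm{rk}(F_j)\,j(j+1)/2}.$$
The relative Pfaffian of two Lagrangian lattices $\Gamma,\Gamma'$ is $\det(\Gamma'/\Gamma\cap\Gamma')$ [BD, §4]. So $\mathrm{AJ}_\nu^*\omega^{1/2}$ is given by the same formula for $F=V\otimes\kappa$, using only the factors with $j>0$. Up to constants, these identifications respect exact sequences, Serre duality, and the isomorphism $(\omega^{1/2})^2=\delta(V)$.

For $j\ne0$, the form $([\phi,\cdot],\cdot)$ pairs $\mathcal R_{-j}$ perfectly with $(V/\mathcal R)_j$. Let $d_j$ be its determinant. As $\mathfrak r$ is a self-dual $H$-module, both $\mathcal R_{j}$ and $\mathcal R_{-j}$ have half the rank of $V_j$. The powers of $K$ therefore cancel, and
$$\mathrm{AJ}_\nu^*\Lambda=\bigotimes_{j>0}\big(\det\mathcal R_{-j}\otimes\det(V/\mathcal R)_j\big)^{-j}.$$
In these terms, $t$ is a constant multiple of $\prod_{j>0}(d_j/d_{-j})^j$.

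Put $s=\prod_{j>0}d_j^{\,j}$. The subbundle $\mathcal R$ is isotropic for $([\phi,\cdot],\cdot)$, because $\psi$ is a character. So $d_jd_{-j}=\pm\det(\mathrm{ad}\,\phi\,|\,V_j)$, and
$$s^2=\mathrm{const}\cdot t\cdot\prod_{\alpha>0}\alpha^\vee(y)^{|\langle\alpha,\nu\rangle|}.$$

Group the factors according to the wall on which they vanish. Up to sign, the roots attached to a wall form a $W_X$-translate of a block, and the sum of such a translate kills $\nu$. A singleton thus contributes exponent zero, and a pair contributes two equal exponents. So the product is a constant times $\Pi^2$, where $\Pi$ is a product of linear forms in $y$.

Now $s/\Pi$ is a rational section of $\mathrm{AJ}_\nu^*\Lambda$ whose square is a constant multiple of $t$. It has neither zeros nor poles on $\widetilde C$. ∎

The Kostant sections of $G_X^\vee$ and $G^\vee$ are compatible. So in the description of Theorem 2.2(2), the map $\iota$ is extension of structure group along $J_{G_X^\vee}\to J_{G^\vee}$. On the component $\widetilde C$, it is extension along $A^\vee\subset T^\vee$.

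**Lemma 5.2.** *Let $a\in\mathcal A^\natural$.*

1. *If $P\in\mathcal P_{G,a}$ has image $\bar P\in\mathcal P_{X,a}$, then $\mathcal L(P,\cdot)$ pulls back to $\mathcal L_X(\bar P,\cdot)$.*
2. *If $\sigma\in\mathrm{Loc}_{X,a}$, then $\mathcal K_{\iota\sigma}$ is trivial on $\mathcal M_a$.*

*Proof.* Statement (1) holds for $P=\mathrm{AJ}_\nu(y)$ with $y\in\widetilde C$, by Theorem 2.2(1) and Lemma 2.3. These points generate $\mathcal P_{G,a}$ by Lemma 3.11(1).

For (2), note that $w$ is locally constant on the smooth proper scheme $\mathcal M_a$. So $\mathcal S$ restricts to the trivial connection. By Proposition 5.1, $\mathcal K_{\iota\sigma}$ is then the Cartier descent of $\mathcal E_{\iota\sigma}^{-1}$, and it is numerically trivial.

Let $\nu\in X_*(T_0)$. Along any translate of $\mathrm{AJ}_\nu$, the connection $\mathcal E_{\iota\sigma}$ pulls back to $\nu(\iota\sigma)$ on $\widetilde C$. This connection is trivial, because the character $\nu$ of $T^\vee$ is trivial on $A^\vee$. Lemma 3.11(3) finishes the proof. ∎

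By part (1) and the dual of (3.2), the abelian scheme underlying $\mathcal P_{G_X^\vee}$ embeds in that of $\mathcal P_{G^\vee}$, with quotient $(\mathcal P_0^\circ)^\vee$. So the image $\mathrm{Loc}'$ of $\iota$ is a smooth closed substack. The map $\mathrm{Loc}_X\to\mathrm{Loc}'$ is a map of gerbes over the same space, with bands $Z(G_X^\vee)\subset Z(G^\vee)$.

**Proposition 5.3.** *There is a line bundle $\mathcal F$ on $\mathcal Z\times_{\mathcal A^\natural}\mathrm{Loc}_X$, of type $-P_z$ over each $z$, with the following property. Let $\mathbb S$ be its direct image to $\mathrm{Loc}_X$. Then $\mathbb L(\mathscr P_X)\simeq\iota_*\mathbb S[-n]$ Zariski locally on the base.*

*Proof.* For $c\in\pi_1(G)$, let $\mathcal M^c$ be the part of $\mathcal M$ in the component $c$ of $\mathcal P_G$. Let $\bar c$ be the image of $c$ in $\pi_1(G_X)$, and let $\mathcal Z^{\bar c}$ be the corresponding part of $\mathcal Z$. By (3.2) and (3.3), $\mathcal M^c\to\mathcal Z^{\bar c}$ is a $\mathcal P_0^\circ$-torsor.

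Restricting $\mathcal K$ to the fibers of this torsor defines a map
$$u\colon\mathcal Z^{\bar c}\times_{\mathcal A_G}\mathrm{Loc}_{G^\vee}\longrightarrow(\mathcal P_0^\circ)^\vee\times_{\mathcal A^\natural}\mathcal Z^{\bar c}.$$
Up to sign, $u$ is equivariant for the smooth surjection $\mathcal P_{G^\vee}\to(\mathcal P_0^\circ)^\vee$. So $u$ is smooth, and $u^{-1}(0)$ is a torsor under the kernel. By Lemma 5.2(2),
$$u^{-1}(0)=\mathcal Z^{\bar c}\times_{\mathcal A^\natural}\mathrm{Loc}'.$$

The direct image of a Poincaré bundle on an abelian scheme of dimension $n$ is a line bundle on the zero section, in degree $n$ [M, §13]. By flat base change, the direct image of $\mathcal K$ along $\mathcal M^c\to\mathcal Z^{\bar c}$ is $\mathcal F^c[-n]$, for a line bundle $\mathcal F^c$ on $u^{-1}(0)$.

Over a point $z$, this bundle is isomorphic to $\mathcal K|_{\{m\}\times\mathrm{Loc}'_a}$, for any $m\in\mathcal M^c$ above $z$. So $Z(G^\vee)$ acts on $\mathcal F^c$ by the character $-c$. By Theorem 2.2(3) and Lemma 5.2(1), $\iota^*\mathcal F^c$ has type $-P_z$.

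Choose one $c$ above each $\bar c$, and define $\mathcal F$ to be $\iota^*\mathcal F^c$ over $\mathcal Z^{\bar c}$. By the seesaw principle, another choice changes $\mathcal F$ by a line bundle on $\mathcal Z$. Such a line bundle is trivial Zariski locally on $\mathcal A^\natural$, since $\mathcal Z$ is finite over it.

Finally, the part of $\iota_*\mathbb S$ with central character $-c$ is the unique sheaf with that character which pulls back to the part of $\mathbb S$ with character $-\bar c$. It is therefore locally the direct image of $\mathcal F^c$. Summing over $c$ gives the result. ∎

## 6. Duality: The $B$-Side Data and the Main Theorem

**Proposition 6.1.** *Zariski locally on $\mathcal A^\natural$, the bundle $\mathbb S$ is a spinor bundle.*

*Proof.* We normalize the Clifford relation as $vv'+v'v=(v,v')$. For a label $\tau$, take dual vectors $v\in\lambda_\tau$ and $v^*\in\lambda_{\bar\tau}$. The element $e_\tau=vv^*$ is an idempotent independent of the choice. These idempotents commute, and $e_\tau+e_{\bar\tau}=1$. The products $e_z=\prod_{\tau\in z}e_\tau$ define a canonical embedding $\mathcal O_{\mathcal Z}\to\mathrm{Cl}(\mathbb H)$. The algebra $\mathcal O_{\mathcal Z}$ also acts on $\mathbb S$.

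Let $\mathcal T$ be the étale sheaf on $\mathcal A^\natural$ of algebra isomorphisms $\mathrm{Cl}(\mathbb H)\to\mathcal End(\mathbb S)$ that are the identity on $\mathcal O_{\mathcal Z}$. We first show that it has local sections.

Split the cover $\mathcal Z$ and fix a section $z_0$. The sum $\mathbb H^+=\bigoplus_{\tau\notin z_0}\lambda_\tau$ is Lagrangian, so $\bigwedge^\bullet\mathbb H^+$ is a spinor bundle. The image of $e_z$ in it is $\bigotimes_{\tau\in z\setminus z_0}\lambda_\tau$. By Proposition 4.1 and Lemma 3.12, this line bundle has type
$$\sum_{\tau\in z\setminus z_0}[\tau]=P_{z_0}-P_z.$$
That is also the type of $\mathcal F_z\otimes\mathcal F_{z_0}^{-1}$. By the seesaw principle, locally on the base there is an $\mathcal O_{\mathcal Z}$-linear isomorphism $\mathbb S\simeq\mathcal F_{z_0}\otimes\bigwedge^\bullet\mathbb H^+$. This gives a local section of $\mathcal T$.

Automorphisms of $\mathcal End(\mathbb S)$ fixing $\mathcal O_{\mathcal Z}$ are maps to the torus $(\mathrm{Res}_{\mathcal Z/\mathcal A^\natural}\mathbb G_m)/\mathbb G_m$. They come from the base, because the fibers of $\mathrm{Loc}_X$ are smooth, proper and connected. So $\mathcal T$ is a torsor under this torus.

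Its boundary $b\in H^2(\mathcal A^\natural,\mathbb G_m)$ dies on $\mathcal Z$, so it is killed by $2^d$. The algebra $\mathrm{Cl}(\mathbb H)$ is the twist of $\mathcal End(\mathbb S)$ by $\mathcal T$, so its Brauer class is the pullback of $\pm b$. Lemma 4.2 gives $b=0$. Thus $\mathcal T$ comes from a line bundle on $\mathcal Z$, and it is Zariski locally trivial. ∎

**Lemma 6.2.** *Every section $P$ of $\mathcal P_X$ over $\mathcal A^\natural$ is killed by $|W_X|^2$.*

*Proof.* The section gives an $A$-bundle $E$ on the total space of the universal cover $\widetilde C$, with $\mathrm{Nm}(E)=|W_X|\,P$. Evaluation of sections $a\in\mathcal A$ at a point of $C$ is surjective. So this total space is open in an affine bundle over the vector bundle $\mathfrak a^*\otimes K$. It follows that $E$ is pulled back from $C$.

Hence $\mathrm{Nm}(E)$ lies in the image of $\mathrm{Pic}(C)\otimes X_*(A)_{W_X}$. This group is killed by $|W_X|$, since $X_*(A)$ has no invariants. ∎

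*Proof of Theorem 1.4.* The support statement was noted at the start of §5. Propositions 5.3 and 6.1 give the isomorphism.

The bundle $\det\mathbb S$ has type $-\sum_zP_z$, which is a section of $\mathcal P_X$ over $\mathcal A^\natural$. By Lemma 6.2, a power of $\det\mathbb S$ is trivial on all fibers. That power comes from an open subset of affine space, so it is trivial. ∎

*Proof of Corollary 1.5.* The exterior algebra is a spinor bundle, so it differs from $\mathbb S$ by a line bundle. By the proof of Proposition 4.1, its determinant has a type, which is again a section of $\mathcal P_X$. Both determinants thus have finite order, and so does the line bundle. ∎

## 7. Examples

The table lists some principal pairs. The first five are the adjoint forms of examples in [HLM]. For the dual data of the others, see [BZSV] and [WZ].

| Name | $X$ | $G_X^\vee$ | $S_X$ |
|---|---|---|---|
| Diagonal | $G_1\times G_1/G_1$ | $G_1^\vee$ | $0$ |
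| Friedberg–Jacquet | $\mathrm{PGL}_{2r}/\mathrm P(\mathrm{GL}_r\times\mathrm{GL}_r)$ | $\mathrm{Sp}_{2r}$ | $T^*\mathrm{std}$ |
| Rankin–Selberg | $\mathrm{PGL}_r\times\mathrm{PGL}_{r+1}/\mathrm{GL}_r$ | $G^\vee$ | $T^*(\mathrm{std}\otimes\mathrm{std})$ |
| Triple product | $\mathrm{PGL}_2^3/\mathrm{PGL}_2$ | $G^\vee$ | $\mathrm{std}\otimes\mathrm{std}\otimes\mathrm{std}$ |
| Gross–Prasad | $(\mathrm{SO}_r\times\mathrm{SO}_{r+1})_{\mathrm{ad}}/\mathrm{SO}_r$, $r\ge3$ | $G^\vee$ | $\mathrm{std}\otimes\mathrm{std}$ |
| Bessel | $(\mathrm{SO}_r\times\mathrm{SO}_{r+2s+1})_{\mathrm{ad}}/\mathrm{SO}_r\ltimes U$, $r\ge3$ | $G^\vee$ | $\mathrm{std}\otimes\mathrm{std}$ |
| Whittaker | $G/[B,B]$ | $G^\vee$ | $0$ |
| Shalika | $\mathrm{PGL}_{2r}/\mathrm{PGL}_r\ltimes U$ | $\mathrm{Sp}_{2r}$ | $0$ |
| Ginzburg–Rallis | $\mathrm{PGL}_6/\mathrm{PGL}_2\ltimes U$ | $G^\vee$ | $\bigwedge^3\mathrm{std}$ |
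| $E_7$ model | $E_7^{\mathrm{ad}}/\mathrm{PGL}_2\ltimes U$ | $G^\vee$ | $\mathbf{56}$ |

When $G_X^\vee=G^\vee$, we have $\mathcal A^\natural\subset\mathcal A_G^\diamond$, and the transform is a vector bundle. For instance, the Ginzburg–Rallis period goes to a spinor bundle of rank $2^{20(g-1)}$ for $H^1_{\mathrm{dR}}(\underline C,\bigwedge^3\sigma)$. Here $S_X$ is irreducible, so no polarization exists.

In the Friedberg–Jacquet and Shalika cases with $r\ge2$, the transform is supported on the symplectic local systems inside $\mathrm{Loc}_{\mathrm{SL}_{2r}}$. These cases use both Lemma 2.3 and Proposition 5.1.

The diagonal case shows that the twist by $\omega^{1/2}$ cannot be dropped. Without it, $\Lambda$ would be replaced by $\omega_{\mathrm{Bun}_{G_1}}^{-1}$, which is ample on the fibers. The transform would then be nonzero on whole fibers of $\mathrm{Loc}_{G^\vee}$.
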